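\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}

\title[Heat conduction against antidamping]
{The supercritical MGT-Fourier model\\ beyond the commutative case}
\author{Claude}
\date{Autonomous unpublished manuscript}

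\begin{document}

\begin{abstract}
We determine which couplings enable the Fourier heat equation to overcome an arbitrary
hereditary antidamping in the system
$$
\begin{cases}
Mz_{tt}+Bz+k*z=\eta D^*\theta\\
\theta_t+K\theta=-\eta Dz_t
\end{cases}
$$
where the operators need not commute and the memory kernel $k$ has no sign.
The supercritical Moore-Gibson-Thompson equation is the simplest instance.
The answer is an interpolation inequality for $D$.
This inequality is necessary and sufficient for the exponential stability of all the systems with $k=0$.
Under a regularity condition on $D$, which cannot be dropped, it is also necessary and sufficient for
every antidissipative system to be exponentially stable when $|\eta|$ is large.
In that regime we find the exact decay rate.
It follows that a strong coupling stabilizes the MGT-Fourier model in any heterogeneous medium,
as well as rods and clamped or simply supported plates, all with measurable coefficients.
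By contrast, supercritical free plates and thermoviscoelastic bodies of dimension at least two
blow up for every large coupling.
\end{abstract}

\maketitle

\section{Preamble: The MGT Equation as an Active Medium}

\noindent
Let $\alpha,\beta,\gamma>0$. The long-time behavior of the Moore-Gibson-Thompson (MGT) equation
\begin{equation}
\label{MGT}
u_{ttt}+\alpha u_{tt}-\beta\Delta u_t-\gamma\Delta u=0
\end{equation}
on a bounded domain, with Dirichlet conditions, is decided by the sign of
$$\mu=\gamma-\alpha\beta.$$
The energy decays exponentially in the \emph{subcritical} regime $\mu<0$, and it stays bounded without decaying
in the \emph{critical} regime $\mu=0$. In the \emph{supercritical} regime $\mu>0$ there are exponentially
growing solutions (see \cite{DP,KLM}).

The link with viscoelasticity, studied in \cite{DP}, explains this trichotomy. In the variable
$z=u_t+\alpha u$, equation \eqref{MGT} is a wave equation with an internal variable,
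$$z_{tt}-\beta\Delta z-\mu\Delta u=0,\qquad u_t+\alpha u=z.$$
A motion proportional to $e^{st}$ experiences the complex stiffness
\begin{equation}
\label{modulus}
b(s)=\frac{\beta s+\gamma}{s+\alpha}=\beta+\frac{\mu}{s+\alpha}.
\end{equation}
At a real frequency $\omega>0$, the storage modulus $\Re b(i\omega)$ is always positive, while the loss modulus
$\Im b(i\omega)$ has the sign of $-\mu$. A supercritical material therefore supplies energy to every
oscillation. We regard \eqref{MGT} as the prototype of a medium whose storage modulus is positive and whose
loss modulus may have either sign.

\section{Introduction}

\subsection{The MGT-Fourier model}
The system
\begin{equation}
\label{MGTF}
\begin{cases}
u_{ttt}+\alpha u_{tt}-\beta\Delta u_t-\gamma\Delta u=-\eta\Delta\theta,\\
\theta_t-\kappa\Delta\theta=\eta\Delta(u_{tt}+\alpha u_t)
\end{cases}
\end{equation}
was shown in \cite{ABF} to be exponentially stable in the subcritical regime. For $\mu\geq0$, Conti, Liverani and
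Pata \cite{CLP} proved exponential stability whenever $\eta^2>\st\mu$, with an explicit constant $\st$.
Hence, in \eqref{MGTF}, heat conduction prevails over any amount of MGT antidamping once the coupling is strong.
They also observed that the decay rate tends to zero as $|\eta|\to\infty$, and they left its value open.

Conti, Dell'Oro, Liverani and Pata \cite{CDLP} obtained the same stabilization effect for the hinged MGT plate.
A frictional antidamping, with couplings given by powers of one operator, is analyzed in \cite{CLP2}.
Fractional couplings in the subcritical regime are treated in \cite{MSB}.

\subsection{A general discussion}
In these works the elastic, thermal and coupling terms are functions of a single
selfadjoint operator, so that the problem splits into ordinary differential equations.
This structure is lost if the medium is heterogeneous, if a plate is clamped or free, or if the coupling is the
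gradient-divergence pair of classical thermoelasticity.

For a \emph{conservative} mechanical part, much is known beyond the commutative case.
Exponential stability holds for rods \cite{LZ} and for plates under various boundary conditions \cite{AL,KIM},
and it typically fails for multidimensional bodies \cite{LEZ}. For abstract systems there are decoupling
theorems \cite{ABB,HLP} and a characterization by an observability inequality for an auxiliary evolution
\cite{AABM}. In the commutative case the stability region is known exactly \cite{ABB,HL,MR}.
These results concern a fixed coupling constant. By perturbation, they can only accommodate an antidamping which is
small with respect to the decay rate, and this rate vanishes as the coupling grows.
We know of no result on large antidamping outside the commutative case.

\subsection{The noncommutative case}
We are thus led to the following question.
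\smallskip
\begin{center}
\begin{minipage}{12cm}
\emph{For which couplings is heat conduction stronger than every antidamping of hereditary type?}
\end{minipage}
\end{center}
\smallskip
We study it for the system
\begin{equation}
\label{SYS}
\begin{cases}
Mz_{tt}+Bz+Fy=\eta D^*\theta,\\
\theta_t+K\theta=-\eta Dz_t,\\
y_t+Ry=Ez.
\end{cases}
\end{equation}
Eliminating the internal variable $y$ produces the memory kernel $k(t)=Fe^{-tR}E$.
The operators $M,B,R,E,F$ form the \emph{mechanical law}. We require the storage modulus to be positive, but
we put no restriction on the sign or the size of the loss modulus.

The difficulty is that a large $\eta$ does not simply add damping. It creates new fast oscillations, and it
turns $Dz=0$ into an approximate constraint. The corresponding reaction $\eta D^*\theta$ is not controlled
by the dissipation uniformly in $\eta$. We deal with it by testing the resolvent equation with only one part of
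the displacement, chosen so that the reaction does almost no work on it.

\subsection{The results}
Our criterion is the \emph{transfer inequality} \eqref{T} below. It compares two Peetre
$K$-functionals, one of the displacement $z$ and one of the heat source $Dz$, and it does not involve the mechanical law.
Theorem~\ref{MAIN} states that:
\begin{itemize}
\item[$\diamond$] The inequality holds if and only if all the purely elastic systems ($F=0$) are exponentially stable.
\smallskip
\item[$\diamond$] If it fails, some supercritical MGT law is not exponentially stable for a sequence of couplings tending to infinity.
\smallskip
\item[$\diamond$] If it holds and $D$ is \emph{regular}, every law is exponentially stable for all large $|\eta|$.
\end{itemize}
So, for regular couplings, heat conduction defeats every antidamping exactly when it stabilizes every conservative medium.
All commutative models are regular, and so are the rods and the supported plates of Section~\ref{APP}. The Appendix shows
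that regularity cannot be omitted.

Two further results complete the picture. If $D$ has a kernel, then every standard supercritical MGT law blows up for all large
$|\eta|$ (Theorem~\ref{BLOW}). Hence the phenomenon found in \cite{CLP} does not extend to free plates, nor to
thermoviscoelasticity in dimension two or more. In the stable case, we give a variational formula for the
exact decay rate at large coupling (Theorem~\ref{RATE}).

We stress two limitations. The criterion concerns all laws at once, and a particular law may be stable although
it fails. Moreover, unlike in \cite{CLP}, we assume compact embeddings and our threshold is not explicit.

\section{Functional Setting and Notation}

\noindent
Let $H$ and $X$ be nontrivial complex Hilbert spaces, with both norms denoted by $\|\cdot\|$. Let $A$ and $K$ be strictly positive
selfadjoint operators with compact inverse on $H$ and $X$, respectively. We set
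$$V=\dom(A^{1/2}),\quad \|z\|_V=\|A^{1/2}z\|,\qquad W=\dom(K^{1/2}),\quad\|\theta\|_W=\|K^{1/2}\theta\|,$$
and we form the triples $V\subset H\subset V'$ and $W\subset X\subset W'$.
Inner products and pairings are written $\la\cdot,\cdot\ra$ and are linear in the first entry.
The \emph{coupling operator} is a bounded map
$$D:V\to W',$$
with adjoint $D^*:W\to V'$. The operator $A$ only serves to fix a norm on $V$.
We write $\C_\delta=\{s\in\C:\Re s\geq-\delta\}$.

For $\tau>0$ and $z\in V$, define
\begin{align*}
\e_\tau(z)^2&=\|z\|_V^2+\tau^2\|z\|^2,\\
\m_\tau(z)^2&=\min_{z=z_1+z_2}\big[\|z_1\|_V^2+\tau^2\|z_2\|^2\big]=\la\tau^2A(\tau^2+A)^{-1}z,z\ra,\\
\h_\tau(z)^2&=\min_{Dz=\xi_1+\xi_2}\big[\|\xi_1\|_W^2+\tau^2\|\xi_2\|_{W'}^2\big]
=\tau^2\|K^{1/2}(\tau^2+K^2)^{-1/2}Dz\|^2.
\end{align*}
The minima are computed by the spectral theorem. The first one is attained at $z_1=\tau^2(\tau^2+A)^{-1}z$, which we call the
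\emph{optimal splitting}. For a motion $e^{i\tau t}z$, the quantity $\e_\tau^2$ measures the mechanical energy, and
$\eta^2\h_\tau^2$ is the thermal dissipation. Clearly $\m_\tau(z)\leq\min\{\|z\|_V,\tau\|z\|\}$, and
\begin{equation}
\label{hfacts}
\|Dz\|_{W'}\leq c\,\h_\tau(z)\quad(\tau\geq1),\qquad \lim_{\tau\to\infty}\frac{\h_\tau(z)}{\tau}=0,
\end{equation}
the limit following by dominated convergence.

\begin{definition}
The \emph{transfer inequality} holds if for every $\eps>0$ there is $c_\eps$ such that
\begin{equation}
\label{T}
\m_\tau(z)\leq\eps\,\e_\tau(z)+c_\eps\h_\tau(z),\qquad\forall z\in V,\ \forall\tau\geq1.\tag{T}
\end{equation}
\end{definition}

Taking $\tau=1$, we see that \eqref{T} implies, for every $\eps>0$ and a new $c_\eps$,
\begin{equation}
\label{EHR}
\|z\|\leq\eps\|z\|_V+c_\eps\|Dz\|_{W'}.
\end{equation}
By compactness, \eqref{EHR} is equivalent to the injectivity of $D$.

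\begin{definition}
We call $D$ \emph{regular} if for every $\eps>0$ there is $c_\eps\geq1$ with the following property.
If $\tau\geq c_\eps$, every $z\in V$ is a sum of two vectors $z_1,z_2\in V$ such that
\begin{equation}
\label{REG}
\|z_1\|_V+\tau\|z_2\|\leq\eps\,\e_\tau(z)+c_\eps\big[\m_\tau(z)+\h_\tau(z)\big],
\qquad\|Dz_2\|_{W'}\leq\eps\,\h_\tau(z).
\end{equation}
\end{definition}

The optimal splitting always satisfies the first inequality, so regularity is a compatibility condition between $D$
and the frequency decomposition in $V$. Both definitions are insensitive to an equivalent renorming of $V$ and $H$.

\begin{lemma}
\label{CRIT}
The operator $D$ is regular in each of the following cases.
\begin{itemize}
\item[(i)] For some function $\varphi\geq0$, the seminorms $\|Dz\|_{W'}$ and $\|\varphi(A)z\|$ are equivalent on $V$.
\item[(ii)] $\|z\|\leq c\|Dz\|_{W'}$ on $V$, and $W\subset D(V)$.
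\end{itemize}
In case {\rm(ii)}, the transfer inequality holds as well.
\end{lemma}

\begin{proof}
(i) Take the optimal splitting, so that $z_2=A(\tau^2+A)^{-1}z$. Since $\|\varphi(A)z_2\|\leq\|\varphi(A)z\|$,
the map $Dz\mapsto Dz_2$ is well defined and bounded in the norm of $W'$, uniformly in $\tau$.
Extend it by continuity, and by zero on the orthogonal complement of $D(V)$, to an operator $Z_\tau$ on $W'$.
As $\tau\to\infty$ we have $z_2\to0$ in $V$, hence $Z_\tau\to0$ strongly. The embedding $W\subset W'$ is compact, so
$\|Z_\tau\|_{W\to W'}\to0$. Using the minimizing decomposition $Dz=\xi_1+\xi_2$, we conclude that
$$\|Dz_2\|_{W'}\leq\big(\|Z_\tau\|_{W\to W'}+c/\tau\big)\h_\tau(z).$$

(ii) By the closed graph theorem, $D^{-1}:W\to V$ is bounded. With $\xi_1,\xi_2$ as above, let $z_1=D^{-1}\xi_1$, so that
$Dz_2=\xi_2$. Then $\|z_1\|_V+\tau\|z_2\|\leq c\,\h_\tau(z)$ and $\|Dz_2\|_{W'}\leq\h_\tau(z)/\tau$.
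\end{proof}

\section{The Solution Semigroup}

\begin{definition}
\label{LAW}
A \emph{law} consists of a Hilbert space $Y$ and of operators $M,B,R,E,F$ with the following properties.
\begin{itemize}
\item[(i)] $M:H\to H$ and $B:V\to V'$ are bounded, symmetric and coercive.
\item[(ii)] $-R$ generates an exponentially stable semigroup on $Y$. The maps $E:V\to Y$ and $F:Y\to V'$ are bounded,
$FR$ extends to a bounded map $Y\to V'$, and $k(t)=Fe^{-tR}E$ is symmetric for all $t\geq0$.
\item[(iii)] The \emph{complex stiffness} $Q(s)=B+F(s+R)^{-1}E$ satisfies
$\Re\la Q(s)z,z\ra\geq c\|z\|_V^2$ on $\C_0$, for some $c>0$.
\end{itemize}
\end{definition}

Let $B,G:V\to V'$ be bounded, symmetric and coercive. The MGT-Fourier system
\begin{equation}
\label{absMGT}
\begin{cases}
M(u_{ttt}+\alpha u_{tt})+Bu_t+Gu=\eta D^*\theta,\\
\theta_t+K\theta=-\eta D(u_{tt}+\alpha u_t)
\end{cases}
\end{equation}
takes the form \eqref{SYS} with
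$$z=u_t+\alpha u,\quad y=u,\quad Y=V,\quad R=\alpha,\quad E=I,\quad F=G-\alpha B.$$
Here $Q(s)=(sB+G)/(s+\alpha)$. On $\C_0$ its real part is a convex combination of $B$ and $G/\alpha$, so (iii) holds.
If $B=\beta B_0$ and $G=\gamma B_0$, we speak of a \emph{standard MGT law}. In that case $Q(s)=b(s)B_0$, with $b$ as in \eqref{modulus}.

\begin{remark}
Condition (ii) covers every symmetric kernel such that $e^{\delta t}k\in H^2(\R^+;\mathcal L(V,V'))$ for some $\delta>0$.
In the spirit of the state formulation of \cite{FGP}, take for $Y$ the corresponding weighted $H^2$ space of $V'$-valued functions,
let $e^{-tR}$ be the left translation, and set $Ez=k(\cdot)z$ and $Fy=y(0)$.
\end{remark}

On the phase space $\cH=V\times H\times X\times Y$, system \eqref{SYS} is governed by
$$\bA(z,v,\theta,y)=\big(v,\,-M^{-1}(Bz+Fy-\eta D^*\theta),\,-K\theta-\eta Dv,\,Ez-Ry\big).$$
Its domain consists of the vectors with $v\in V$, $\theta\in W$, $y\in\dom(R)$,
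$Bz+Fy-\eta D^*\theta\in H$ and $K\theta+\eta Dv\in X$.

\begin{theorem}
For every law and every $\eta\in\R$, the operator $\bA$ generates a strongly continuous semigroup $S(t)$ on $\cH$.
\end{theorem}

\begin{proof}
Replacing $z$ with $\zeta=z+B^{-1}Fy$ is an isomorphism of $\cH$. Since $FR$ is bounded, it turns $\bA$ into a bounded
perturbation of the direct sum of $-R$ and
$$\bA_0(\zeta,v,\theta)=\big(v,\,-M^{-1}(B\zeta-\eta D^*\theta),\,-K\theta-\eta Dv\big).$$
The operator $\bA_0$ is dissipative for the squared norm $\la B\zeta,\zeta\ra+\la Mv,v\ra+\|\theta\|^2$.
Besides, $I-\bA_0$ is onto by the Lax-Milgram lemma, because the map
$$(v,\theta)\mapsto\big((M+B)v-\eta D^*\theta,\,(I+K)\theta+\eta Dv\big)$$
is coercive on $V\times W$. The Lumer-Phillips theorem finishes the proof.
\end{proof}

\begin{lemma}
\label{BOUNDS}
For every law there is $\delta>0$ such that $(s+R)^{-1}$ exists on $\C_\delta$, and
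\begin{equation}
\label{resR}
\sup_{s\in\C_\delta}\Big[(1+|\Re s|)\|(s+R)^{-1}\|+(1+|s|)\|F(s+R)^{-1}\|\Big]<\infty.
\end{equation}
Moreover, there are $L\geq1$ and $\nu\in[0,L]$ such that, for $s\in\C_\delta$ and $z\in V$,
\begin{equation}
\label{BND}
\begin{gathered}
L^{-1}\leq M\leq L,\qquad\|Q(s)\|\leq L,\qquad\Re\la Q(s)z,z\ra\geq L^{-1}\|z\|_V^2,\\
-\frac{\Im\la Q(s)z,z\ra}{\Im s}\leq\frac{\nu}{1+|s|^2}\|z\|_V^2\qquad(\Im s\neq0).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The exponential stability of $e^{-tR}$ and the identity $sF(s+R)^{-1}=F-FR(s+R)^{-1}$ give \eqref{resR}.
Thus $Q$ is bounded and Lipschitz on $\C_\delta$, and its real part stays coercive if $\delta$ is small.
By symmetry, $2i\Im\la Q(s)z,z\ra=\la[Q(s)-Q(\bar s)]z,z\ra$. By \eqref{resR} and the resolvent identity,
$$\|Q(s)-Q(\bar s)\|\leq\frac{C}{1+|s|}\min\Big\{1,\frac{|\Im s|}{1+|\Re s|}\Big\}\leq\frac{2C|\Im s|}{(1+|s|)^2}.\qedhere$$
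\end{proof}

The number $\nu$ measures the antidamping. For \eqref{absMGT}, if $\la(G-\alpha B)z,z\ra\leq\mu\|z\|_V^2$ with $\mu\geq0$,
then the last bound in \eqref{BND} holds on $\C_0$ with $\nu=\mu\max\{1,\alpha^{-2}\}$.

From now on, $\delta\geq0$ is always so small that \eqref{resR} holds and $K\geq2\delta$. For $s\in\C_\delta$, we introduce
$$P(s)=s^2M+Q(s)+\eta^2sD^*(s+K)^{-1}D:V\to V'.$$

\begin{lemma}
\label{PENCIL}
Let $s\in\C_\delta$. If $P(s)$ is invertible, then $s$ is in the resolvent set of $\bA$.
If $z\in V$ and $P(s)z=h+g$, with $h\in H$ and $g\in V'$, then
$$U=\big(z-B^{-1}g,\ sz,\ -\eta s(s+K)^{-1}Dz,\ (s+R)^{-1}Ez\big)$$
belongs to $\dom(\bA)$, and $(s-\bA)U=(-sB^{-1}g,\,M^{-1}h,\,0,\,EB^{-1}g)$.
\end{lemma}

\begin{proof}
The equation $(s-\bA)(z,v,\theta,y)=(f_1,f_2,f_3,f_4)$ is equivalent to
$$v=sz-f_1,\qquad\theta=(s+K)^{-1}(f_3-\eta Dv),\qquad y=(s+R)^{-1}(Ez+f_4),$$
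together with
$$P(s)z=M(f_2+sf_1)-F(s+R)^{-1}f_4+\eta D^*(s+K)^{-1}(f_3+\eta Df_1).$$
This gives the first claim. The second follows by substitution.
\end{proof}

\section{Exponential Blow Up}

\noindent
In \eqref{MGTF}, blow up is caused by a coupling which is too weak. When $D$ has a kernel, it is also caused by a coupling
which is too strong.

\begin{theorem}
\label{BLOW}
Consider a standard MGT law with $\mu>0$. Then $\bA$ has an eigenvalue with positive real part for all small $|\eta|$.
If $\ker D\neq\{0\}$, the same is true for all large $|\eta|$.
\end{theorem}

\begin{proof}
We treat together the limit $\eta\to0$, where we put $V_0=V$, and the limit $|\eta|\to\infty$, where we put $V_0=\ker D$.
Let $\lambda>0$ be the minimum of $\la B_0z,z\ra/\la Mz,z\ra$ on $V_0\setminus\{0\}$, attained at $z_0$.
Since $\gamma>\alpha\beta$, the Routh-Hurwitz criterion shows that $s^2+\lambda b(s)=0$ has a root $s_0$ with $\Re s_0>0$.

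For $s$ in a compact subset of the open right half-plane and $k$ in the spectrum of $K$, we have $\Re\frac{s}{s+k}\geq c/k$. Hence
\begin{equation}
\label{penal}
\Re\la[P(s)-s^2M]z,z\ra\geq c\big[\|z\|_V^2+\eta^2\|Dz\|_{W'}^2\big].
\end{equation}
So $T_\eta(s)=[P(s)-s^2M]^{-1}M$ is an analytic family of compact operators on $H$. The same is true of $T(s)$, where
$z=T(s)f\in V_0$ is defined by
$$\la Q(s)z,\phi\ra=\la Mf,\phi\ra,\qquad\forall\phi\in V_0.$$
Let $\eta_n$ tend to the limit under consideration, let $s_n\to s$ with $\Re s>0$, and let $f_n\rightharpoonup f$ in $H$.
By \eqref{penal}, the sequence $T_{\eta_n}(s_n)f_n$ is bounded in $V$ and its weak limit points lie in $V_0$.
Testing with $\phi\in V_0$ identifies them with $T(s)f$. Thus $T_{\eta_n}(s_n)f_n\to T(s)f$ in $H$, and likewise $T(s_n)f_n\to T(s)f$.
It follows that $T_\eta\to T$ in operator norm, locally uniformly in $s$.

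The operator $I+s^2T(s)$ is invertible for $s>0$, and at $s=s_0$ it annihilates $z_0$. By the analytic Fredholm theorem, it is
invertible on the boundary of some small closed disk centered at $s_0$. For $\eta$ near the limit, the inverses of $I+s^2T_\eta(s)$
are then uniformly bounded on that boundary. If they existed in the whole disk along a sequence of values of $\eta$,
the maximum principle would bound them at $s_0$. This contradicts $[I+s_0^2T_\eta(s_0)]z_0\to0$.
Therefore, for every $\eta$ near the limit, $P(s)z=0$ for some $s$ in the disk and some $z\neq0$. Lemma~\ref{PENCIL} provides an eigenvector of $\bA$.
\end{proof}

\section{Exponential Stability}

\noindent
As usual, $S(t)$ is \emph{exponentially stable} if $\|S(t)\|^2\leq Ce^{-\omega t}$ for some $C,\omega>0$.
The supremum $\omega_\star$ of such $\omega$ is the \emph{decay rate} of the energy. Our main result reads as follows.

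\begin{theorem}
\label{MAIN}
Fix $\alpha,\beta,\gamma>0$ with $\gamma>\alpha\beta$, and consider the following statements.
\begin{itemize}
\item[(a)] The transfer inequality holds.
\item[(b)] For some $\eta\neq0$ (equivalently, for all $\eta\neq0$), every law with $F=0$ is exponentially stable.
\item[(c)] Every law is exponentially stable for all sufficiently large $|\eta|$.
\item[(d)] Every standard MGT law with parameters $\alpha,\beta,\gamma$ is exponentially stable for all sufficiently large $|\eta|$.
\end{itemize}
Then ${\rm(c)}\Rightarrow{\rm(d)}\Rightarrow{\rm(a)}\Leftrightarrow{\rm(b)}$. If $D$ is regular, all four statements are equivalent.
\end{theorem}

When $F=0$, the last equation of \eqref{SYS} is an exponentially stable equation driven by $z$. So (b) is a statement about the classical
abstract thermoelastic system. We derive Theorem~\ref{MAIN} from two more precise results.
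The first one recovers the form of the threshold in \cite{CLP}.

\begin{theorem}
\label{SUFF}
Assume \eqref{T}, and let $L\geq1$. There is $\st>0$, depending only on $L,A,K,D$, with the following property.
Let a law satisfy \eqref{BND} on $\C_0$ with $\nu\in[0,L]$, and let
$$\eta^2>\st\nu.$$
If $D$ is regular, or if $\eta^2\nu\leq1/\st$, then $S(t)$ is exponentially stable.
\end{theorem}

\begin{theorem}
\label{NEC}
Assume that \eqref{T} fails. Let $\alpha,\beta,\gamma>0$ satisfy $\mu\geq0$, and let $\Sigma\subset\R$ be nonempty and at most countable.
Then there is a standard MGT law with these parameters which is not exponentially stable for any $\eta\in\Sigma$.
\end{theorem}

Theorem~\ref{SUFF} gives (a)$\Rightarrow$(b), by taking $\nu=0$. Together with Lemma~\ref{BOUNDS}, it gives (a)$\Rightarrow$(c) for regular $D$.
Theorem~\ref{NEC} gives (b)$\Rightarrow$(a), by taking $\mu=0$, and (d)$\Rightarrow$(a), by taking $\Sigma=\mathbb N$.
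The implication (c)$\Rightarrow$(d) is trivial.

\section{Proof of Theorem~\ref{SUFF}}

\noindent
By the Gearhart-Pr\"uss theorem \cite{PRU}, the growth bound of $S(t)$ is smaller than $-r$ if and only if the resolvent of $\bA$
exists and is bounded on $\C_r$. The resolvent is bounded far to the right, and it blows up near the spectrum.
So this property fails exactly when there are $s_n\in\C_r$, with bounded real parts, and $U_n\in\dom(\bA)$ such that
\begin{equation}
\label{QM}
\|U_n\|_{\cH}=1,\qquad(s_n-\bA)U_n\to0.
\end{equation}
The heart of the proof is that such sequences cannot oscillate.

\begin{proposition}
\label{KEY}
Assume \eqref{T}, and let $L\geq1$. There are $\delta_L\in(0,1]$ and $\st>0$, depending only on $L,A,K,D$, with the following property.
Let a law satisfy \eqref{BND} on $\C_\delta$, with $\nu\in[0,L]$ and $0\leq\delta\leq\delta_L$. Let $\eta^2>\st(\nu+\delta)$, and suppose that
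$D$ is regular or $\eta^2(\nu+\delta)\leq1/\st$. Then $\Im s_n\to0$ for every sequence \eqref{QM} in $\C_\delta$ with bounded real parts.
\end{proposition}

We argue by contradiction, and pass to a subsequence with $\inf|\Im s_n|>0$. Dropping the index, we write
$$s=\rho+i\omega,\quad\tau=|s|,\quad U=(z,v,\theta,y),\quad(s-\bA)U=(f_1,f_2,f_3,f_4).$$
Both $1/\tau$ and $\tau/|\omega|$ are bounded. In this section, $o(1)$ refers to $n\to\infty$ with the law and $\eta$ fixed.
The constants $c$ depend only on $L,A,K,D$. In particular, they do not depend on $\eta$, $\delta$ or $\st$.

\subsection{The energy balance}
Set $w=v/s=z-f_1/s$ and $\e=\e_\tau(w)$, which is a bounded sequence. Eliminating $y$ and using \eqref{resR}, we get
\begin{align}
\label{mech}
s^2Mw+Q(s)w-\eta D^*\theta&=h+g/\tau,\\
\label{heat}
(s+K)\theta+\eta sDw&=f_3,
\end{align}
where $h=Mf_2\to0$ in $H$ and $g=-\tau\big[Q(s)f_1/s+F(s+R)^{-1}f_4\big]\to0$ in $V'$.
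Pairing \eqref{mech} with $w$ and \eqref{heat} with $\theta$, and eliminating the coupling term, we find
\begin{equation}
\label{bal}
s^2\la Mw,w\ra+\la Q(s)w,w\ra+\|\theta\|^2+\frac{s}{\tau^2}\|\theta\|_W^2=\frac{o(1)}{\tau}.
\end{equation}
Take imaginary parts and multiply by $\tau^2/\omega$. This comparison of the signs of imaginary parts is familiar from
the theory of negative imaginary systems \cite{LP}. By \eqref{BND},
\begin{equation}
\label{diss}
\|\theta\|_W^2\leq\frac{\nu\tau^2}{1+\tau^2}\|w\|_V^2+2\delta L\tau^2\|w\|^2+o(1)
\leq c(\nu+\delta)\frac{\tau^2}{1+\tau^2}\,\e^2+o(1).
\end{equation}
Since $y=(s+R)^{-1}(Ez+f_4)$, we will contradict $\|U\|_{\cH}=1$ once we prove that $\e\to0$.

The real part of \eqref{bal} and \eqref{diss} give
$$L^{-1}\|w\|_V^2\leq L\tau^2\|w\|^2+\delta\tau^{-2}\|\theta\|_W^2+o(1)\leq L\tau^2\|w\|^2+c\delta\e^2+o(1).$$
For $\tau\geq1$, taking absolute values in \eqref{bal} and using the first bound in \eqref{diss}, we also have
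$$L^{-1}\tau^2\|w\|^2\leq L\|w\|_V^2+c\|\theta\|_W^2+o(1)\leq c\|w\|_V^2+c\delta\tau^2\|w\|^2+o(1).$$
We fix $\delta_L$ so small that the terms containing $\delta$ can be absorbed. Then
\begin{equation}
\label{equi}
\e\leq c\tau\|w\|+o(1),\qquad\text{and}\qquad\e\leq c\|w\|_V+o(1)\quad\text{if }\tau\geq1.
\end{equation}
Finally, \eqref{heat} provides the decomposition
\begin{equation}
\label{Dw}
\eta Dw=-\theta-\frac1s(K\theta-f_3).
\end{equation}

\subsection{High frequencies}
Let $\tau\geq1$ and $\h=\h_\tau(w)$. By \eqref{Dw}, $|\eta|\h\leq2\|\theta\|_W+o(1)$.
In view of \eqref{diss} and of $\eta^2>\st(\nu+\delta)$,
\begin{equation}
\label{hsmall}
\h\leq c\,\st^{-1/2}\e+o(1),\qquad|\eta|\,\|\theta\|_W\h\leq c\,\e^2+o(1).
\end{equation}
Let $w=w_1+w_2$, with $\e_\tau(w_2)$ bounded. Pairing \eqref{mech} with $w_2$ alone gives
$$\la Q(s)w,w\ra=\la Q(s)w,w_1\ra-s^2\la Mw,w_2\ra+\eta\la D^*\theta,w_2\ra+o(1).$$
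By \eqref{BND} and \eqref{equi}, it follows that
\begin{equation}
\label{core}
\e^2\leq c\,\e\big[\|w_1\|_V+\tau\|w_2\|\big]+c|\eta|\,\|\theta\|_W\|Dw_2\|_{W'}+o(1).
\end{equation}

Suppose that $D$ is regular, and let $\eps>0$. We use \eqref{REG}, and then \eqref{T} with $\eps/c_\eps$ in place of $\eps$.
After renaming $c_\eps$, there is $\tau_\eps\geq1$ such that for $\tau\geq\tau_\eps$ we can choose the splitting with
$$\|w_1\|_V+\tau\|w_2\|\leq2\eps\,\e+c_\eps\h,\qquad\|Dw_2\|_{W'}\leq\eps\,\h.$$
Inserting these bounds and \eqref{hsmall} into \eqref{core}, we obtain
\begin{equation}
\label{high}
\e^2\leq c\big(\eps+c_\eps\st^{-1/2}\big)\e^2+o(1),\qquad\tau\geq\tau_\eps.
\end{equation}
Suppose instead that $\eta^2(\nu+\delta)\leq1/\st$. We then take the optimal splitting, for which $\|w_2\|_V\leq\e$.
By \eqref{diss}, the second term on the right of \eqref{core} is at most $c\,\st^{-1/2}\e^2+o(1)$. Hence \eqref{T} and
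\eqref{hsmall} yield \eqref{high} again, with $\tau_\eps=1$.

Fix $\eps$ with $c\eps\leq1/4$ in \eqref{high}, and call $\tau_0=\tau_\eps$. If $\st$ is large enough, then $\e\to0$ along any subsequence with
$\tau\geq\tau_0$.

\subsection{Low frequencies}
Let $\tau\leq\tau_0$. From \eqref{Dw} and \eqref{diss},
$$\|Dw\|_{W'}\leq\frac{c}{|\eta|}\Big(1+\frac1\tau\Big)\|\theta\|_W+o(1)\leq c\,\st^{-1/2}\e+o(1).$$
So \eqref{equi} and \eqref{EHR} give, for every $\eps'>0$,
$$\e\leq c\tau_0\big(\eps'+c_{\eps'}\st^{-1/2}\big)\e+o(1).$$
Choosing first $\eps'$ small and then $\st$ large, we get $\e\to0$ in this case too. Proposition~\ref{KEY} is proved.

\subsection{Conclusion of the proof}
If $S(t)$ were not exponentially stable, there would be a sequence \eqref{QM} in $\C_0$.
By Proposition~\ref{KEY} with $\delta=0$, a subsequence of $s_n$ would converge to a real $s\geq0$, which would belong to the spectrum of $\bA$.
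But $P(s)$ is coercive for $s\geq0$, and this contradicts Lemma~\ref{PENCIL}.\qed

\section{Proof of Theorem~\ref{NEC}}

\noindent
We turn a sequence violating \eqref{T} into a sequence of approximate modes of one single medium.
The tool is the rank-two update used in the BFGS method of numerical optimization.

\begin{lemma}
\label{BFGS}
Let $x,p$ be vectors in a Hilbert space, with $\|x\|,\|p\|\leq\ell$, and with $\la p,x\ra$ real and at least $1/\ell$.
Then there is a selfadjoint operator $T$ such that $Tx=p$ and $c^{-1}\leq T\leq c$, where $c$ depends only on $\ell$.
\end{lemma}

\begin{proof}
Write $\xi=ax+\xi^\perp$ with $\xi^\perp\perp x$, and set $T\xi=\xi^\perp+\la\xi,p\ra p/\la p,x\ra$. Then $Tx=p$ and
$$\la T\xi,\xi\ra=\|\xi^\perp\|^2+\frac{|\la\xi,p\ra|^2}{\la p,x\ra}.$$
The upper bound is clear. The lower one follows from $|a|\la p,x\ra\leq|\la\xi,p\ra|+\ell\|\xi^\perp\|$.
\end{proof}

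Suppose first that $Dz=0$ for some $z\neq0$. Lemma~\ref{BFGS} in the space $V$ gives $T$ with $Tz=A^{-1}z$. Take $M=I$ and $B_0=AT$.
Then $P(s)z=(s^2+b(s))z$ for every $\eta$, and $s^2+b(s)$ has a zero in $\C_0$ because $\mu\geq0$. This settles the case, so we now assume that $D$ is injective.

\subsection{Separating the frequencies}
Since \eqref{T} fails, there are $\eps>0$, $\tau_j\geq1$ and $x_j\in V$ with
$$\e_{\tau_j}(x_j)=1,\qquad\m_{\tau_j}(x_j)\geq\eps,\qquad\h_{\tau_j}(x_j)\to0.$$
Here $\|x_j\|\geq\eps/\tau_j$, whereas $\|x_j\|\to0$ by \eqref{hfacts} and \eqref{EHR}. Hence $\tau_j\to\infty$.
Let $\{e_i\}$ be an orthonormal basis of eigenvectors of $A$, and let $\Pi_J$ be the projection on the first $J$ of them.
As $\|x_j\|\leq1/\tau_j$, for fixed $J$ we infer from \eqref{hfacts} that
$$\|\Pi_Jx_j\|_V\to0,\qquad\h_{\tau_j}(\Pi_Jx_j)\leq\sum_{i\leq J}\frac{\h_{\tau_j}(e_i)}{\tau_j}\to0.$$
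We may therefore remove the first $J$ components of $x_j$, and then truncate its expansion. The outcome is that,
for every $J$ and every $\sigma>0$, there are $\tau\geq1/\sigma$ and a finite linear combination $z$ of the $e_i$ with $i>J$ such that
\begin{equation}
\label{packet}
\e_\tau(z)\leq1,\qquad\m_\tau(z)\geq\eps/2,\qquad\h_\tau(z)\leq\sigma.
\end{equation}
Given also $\eta$, we associate to such a pair
$$s=\frac{\mu}{2\beta}+i\tau,\qquad\theta=-\eta s(s+K)^{-1}Dz.$$
Note that $\|\theta\|_W\leq|\eta|\,|s|\,\tau^{-1}\h_\tau(z)$, which is as small as we wish.

Let $\eta_n$ run through $\Sigma$, taking every value infinitely often, and let $J_0=0$. Given $J_{n-1}$, choose $\tau_n\geq n$ and $z_n$ as in
\eqref{packet}, with $J=J_{n-1}$ and with $\sigma$ so small that
$$\|\theta_n\|_W+\|\eta_nD^*\theta_n\|_{V'}+\|\Pi_{J_{n-1}}\eta_nD^*\theta_n\|\leq1/n.$$
Then choose $J_n$ so large that
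$$z_n\in H_n={\rm span}\{e_i:J_{n-1}<i\leq J_n\},\qquad\tau_n\|(I-\Pi_{J_n})\eta_nD^*\theta_n\|_{V'}\leq1/n.$$
Dropping the index $n$, we have obtained
\begin{equation}
\label{force}
\eta D^*\theta=d-h-g,\qquad d\in H_n,\qquad\|d\|_{V'}+\|h\|+\tau\|g\|_{V'}\to0,
\end{equation}
where $h$ and $g$ have no component in $H_n$. By the definition of $\theta$,
$$\la d,z\ra=\eta\la D^*\theta,z\ra=-\|\theta\|^2-\|\theta\|_W^2/\bar s.$$
Thus $\la d,z\ra=o(1)$ and $\Im\la d,z\ra=o(1/\tau)$.

\subsection{Construction of the medium}
Let $\m=\m_\tau(z)$ and $p=\tau^2A(\tau^2+A)^{-1}z\in H_n$, so that
$$\la p,z\ra=\m^2\geq\eps^2/4,\qquad\|p\|\leq\tau,\qquad\|p\|_{V'}\leq1.$$
The real part of $s$ has been chosen in such a way that
$$\frac1{b(s)}=\frac1\beta+O(\tau^{-1}),\qquad-\frac{s^2}{\tau^2b(s)}=\frac1\beta+O(\tau^{-2}).$$
Hence the vector $q=(d-s^2\tau^{-2}p)/b(s)\in H_n$ is bounded in $V'$, and
$$\Re\la q,z\ra=\m^2/\beta+o(1),\qquad\Im\la q,z\ra=o(1/\tau).$$
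Put $\tilde q=q-i\,\m^{-2}\Im\la q,z\ra\,p$. Then $\la\tilde q,z\ra=\Re\la q,z\ra$ and $\tau\|\tilde q-q\|_{V'}\to0$.

For large $n$, we apply Lemma~\ref{BFGS} twice in $H_n$, with $\ell$ independent of $n$.
With the inner product of $H$, we find $M_n$ mapping $\tau z$ to $p/\tau$. With the inner product of $V$, we find $T_n$ mapping $z$ to $A^{-1}\tilde q$.
For the finitely many remaining $n$, we take $M_n=T_n=I$. The operators
$$M=\bigoplus_nM_n,\qquad B_0=A\bigoplus_nT_n$$
define a standard MGT law. By \eqref{force},
$$P(s)z=s^2\tau^{-2}p+b(s)\tilde q-\eta D^*\theta=h+\big[g+b(s)(\tilde q-q)\big],$$
where $h\to0$ in $H$ and the bracket is $o(1/\tau)$ in $V'$. Lemma~\ref{PENCIL} now gives vectors $U$ with
$$\|U\|_{\cH}\geq\tau\|z\|\geq\eps/2,\qquad(s-\bA)U\to0.$$
Since $\Re s\geq0$ and each $\eta\in\Sigma$ occurs infinitely often, exponential stability fails for every $\eta\in\Sigma$.\qed

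\section{Optimal Decay Rate}

\noindent
For real $s$ the operator $P(s)$ is symmetric. At large coupling, the decay rate is determined by this selfadjoint family alone.

\begin{theorem}
\label{RATE}
Let $D$ be regular and satisfy \eqref{T}, and fix a law. For all large $|\eta|$ we have $\omega_\star=2r_\eta$, where $r_\eta$ is the smallest $r>0$ such that
$$\inf_{\|z\|_V=1}\Big[r^2\la Mz,z\ra+\la Q(-r)z,z\ra-\eta^2r\|(K-r)^{-1/2}Dz\|^2\Big]=0.$$
In particular, as $|\eta|\to\infty$,
$$\omega_\star=\frac{2\Lambda}{\eta^2}+O(\eta^{-4}),\qquad\text{where}\qquad
\Lambda=\inf_{z\neq0}\frac{\la Q(0)z,z\ra}{\|Dz\|_{W'}^2}.$$
\end{theorem}

\begin{proof}
Take $\delta,L,\nu$ from Lemma~\ref{BOUNDS}, reducing $\delta$ so that $\delta\leq\delta_L$. Proposition~\ref{KEY} then applies for all large $|\eta|$.
The bracket in the statement is $\la P(-r)z,z\ra$. For $0\leq r\leq\delta$, uniformly in $z$ and $\eta$,
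$$\la P(-r)z,z\ra=(1+O(r))\la Q(0)z,z\ra-\eta^2r(1+O(r))\|Dz\|_{W'}^2.$$
Also, $0<\Lambda<\infty$. Reducing $\delta$ again, we find $C$ such that $P(-r)$ is coercive if $\eta^2r<\Lambda(1-Cr)$, and its form takes negative values
if $\eta^2r>\Lambda(1+Cr)$. By continuity in $r$, for large $|\eta|$ the number $r_\eta$ exists in $(0,\delta)$, and
$|\eta^2r_\eta-\Lambda|\leq C\Lambda r_\eta$. This gives the expansion of $r_\eta$.

The operator $P(-r_\eta)$ is nonnegative and not coercive. So there are unit vectors $z_n\in V$ with $P(-r_\eta)z_n\to0$ in $V'$.
By Lemma~\ref{PENCIL}, $-r_\eta$ is an approximate eigenvalue of $\bA$, whence $\omega_\star\leq2r_\eta$.

Conversely, let $0<r<r_\eta$. By Proposition~\ref{KEY}, a sequence \eqref{QM} in $\C_r$ would produce a real point $s\geq-r$ of the spectrum of $\bA$.
This is impossible, since $P(s)$ is coercive for all $s>-r_\eta$. Hence $\omega_\star\geq2r$.
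\end{proof}

For system \eqref{MGTF} one has $\Lambda=\gamma\kappa/\alpha$, so that $\omega_\star\sim2\gamma\kappa/(\alpha\eta^2)$.

\section{Applications}
\label{APP}

\noindent
We call a coupling \emph{universal} if it is regular and satisfies \eqref{T}. For such a coupling, Theorems~\ref{SUFF} and \ref{RATE} apply to every law.
In particular, \eqref{absMGT} is exponentially stable for all large $|\eta|$, and for all $\eta\neq0$ if $G\leq\alpha B$.

In the first three examples, $\Omega\subset\R^N$ is a bounded open set. The material coefficients are measurable, bounded and
uniformly positive, and symmetric if they are tensors. The space $H$ is $L^2$, and $M$ is the multiplication by the density $\varrho_0$.
The thermal part is $\varrho_1\theta_t-\dive(\boldsymbol\kappa\nabla\theta)$, with the Dirichlet condition.
Accordingly, $X$ is $L^2(\Omega)$ with weight $\varrho_1$, while $W=H_0^1(\Omega)$ and $W'=H^{-1}(\Omega)$.
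Writing $\e,\m,\h$ for $\e_\tau(z),\m_\tau(z),\h_\tau(z)$, the definition of $\h$ provides a decomposition
\begin{equation}
\label{ff}
Dz=f_1+f_2,\qquad\|f_1\|_{L^2}+\tau\|f_2\|_{H^{-1}}\leq C\h.
\end{equation}

\subsection{Heterogeneous media}
With Dirichlet conditions, consider
$$
\begin{cases}
\varrho_0(u_{ttt}+\alpha u_{tt})-\dive(\boldsymbol\beta\nabla u_t+\boldsymbol\gamma\nabla u)=-\eta\dive(\boldsymbol a\nabla\theta),\\
\varrho_1\theta_t-\dive(\boldsymbol\kappa\nabla\theta)=\eta\dive\big(\boldsymbol a\nabla(u_{tt}+\alpha u_t)\big).
\end{cases}
$$
Here $V=H_0^1(\Omega)$ and $D=-\dive(\boldsymbol a\nabla\,\cdot\,)$.

\begin{corollary}
If $\boldsymbol a$ is uniformly positive, the coupling is universal. If instead $\boldsymbol a$ vanishes on a ball,
every standard supercritical MGT law has exponentially growing solutions for all large $|\eta|$.
\end{corollary}

\begin{proof}
In the first case $D:V\to W'$ is an isomorphism, so Lemma~\ref{CRIT}(i) applies, and $\m\leq\|z\|_V\leq C\h$ by \eqref{hfacts}.
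In the second case $D$ has a kernel, and Theorem~\ref{BLOW} applies.
\end{proof}

\subsection{Plates}
Let $\Omega\subset\R^2$ be a Lipschitz domain and $D=-\Delta$. The operators $B$ and $G$ are given by bending forms
$\int_\Omega\boldsymbol C\,\nabla^2z:\nabla^2\bar\phi$, with possibly different tensors $\boldsymbol C$.
A plate which is clamped, simply supported, or a mixture of the two corresponds to a closed subspace $V$ with
$$H_0^2(\Omega)\subset V\subset H^2(\Omega)\cap H_0^1(\Omega).$$
A free plate corresponds to $V=H^2(\Omega)$, with the affine functions factored out of $V$ and $H$.

\begin{corollary}
For clamped, simply supported and mixed plates, the coupling is universal.
For a free plate, every standard supercritical MGT law has exponentially growing solutions for all large $|\eta|$.
\end{corollary}

\begin{proof}
On a Lipschitz domain, the interpolation space $[L^2,H_0^2]_{1/2}$ is $H_0^1$ (see \cite[Section~4]{CHM}).
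The same is true with the domain of the Dirichlet Laplacian in place of $H_0^2$. Since $V$ lies between these two spaces,
$\dom(A^{1/4})=H_0^1$ with equivalent norms. Hence $\|Dz\|_{W'}$ is equivalent to $\|A^{1/4}z\|$, and $D$ is regular by Lemma~\ref{CRIT}(i).
From $\tau^2\lambda/(\tau^2+\lambda)\leq\tau\sqrt\lambda$ and \eqref{ff},
$$\m^2\leq C\tau\|\nabla z\|^2=C\tau\la f_1+f_2,z\ra\leq C\h\,\e,$$
which implies \eqref{T}. For the free plate, the function $x_1x_2$ is a nonzero element of $\ker D$.
\end{proof}

\subsection{Rods and bodies}
Classical thermoviscoelasticity corresponds to a vector displacement in $V=H_0^1(\Omega)^N$, with $D=\dive$ and $D^*=-\nabla$.

\begin{corollary}
If $N=1$ and $\Omega=(0,\ell)$, the coupling is universal. If $N\geq2$, every standard supercritical MGT law
has exponentially growing solutions for all large $|\eta|$.
\end{corollary}

\begin{proof}
For $N\geq2$ there are nonzero divergence-free fields in $V$. Let $N=1$ and $z\neq0$. In \eqref{ff} we have $f_2=z'-f_1\in L^2$,
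so $f_2=r'$ for some $r\in H^1(0,\ell)$ with
$$\|(z-r)'\|+\tau\|r\|\leq C\h,\qquad\|r'\|\leq C(\e+\h).$$
The boundary values $p=|r(0)|+|r(\ell)|$ then satisfy $p^2\leq C\h(\e+\h)/\tau$. Given $\eps\in(0,1)$, let
$$d=\frac{p^2}{\eps^2(\e+\h)^2}\leq\frac{C}{\eps^2\tau},$$
which is smaller than $\ell/2$ for large $\tau$. Let $\zeta$ be equal to $r$ at the endpoints, zero on $[d,\ell-d]$, and affine in between
(with $\zeta=0$ if $p=0$). Then
$$\|\zeta'\|\leq\eps(\e+\h),\qquad\|\zeta\|\leq p\sqrt d\leq\frac{C\h}{\eps\tau}.$$
The functions $z_1=z-r+\zeta$ and $z_2=r-\zeta$ belong to $V$, and
$$\|z_1'\|+\tau\|z_2\|\leq\eps\,\e+C_\eps\h,\qquad\|Dz_2\|_{W'}\leq C\|z_2\|\leq C_\eps\h/\tau.$$
This proves regularity, and \eqref{T} for $\tau$ larger than some $\tau_\eps$. For $\tau\leq\tau_\eps$, inequality \eqref{T} follows
from \eqref{EHR} and \eqref{hfacts}, since $D$ is injective.
\end{proof}

\subsection{Fractional couplings}
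Let $X=H$ be infinite-dimensional, $K=\kappa A^\psi$ and $D=A^\phi$, where $\psi>0$ and $2\phi\leq1+\psi$. The last condition says that $D:V\to W'$ is bounded.
The mechanical law need not commute with $A$.

\begin{corollary}
The coupling is always regular, and it is universal if and only if $2\phi\geq\max\{\psi,1-\psi\}$.
\end{corollary}

\begin{proof}
Regularity follows from Lemma~\ref{CRIT}(i). The two inequalities on the exponents are the two hypotheses of Lemma~\ref{CRIT}(ii).
Conversely, let $z$ be a unit eigenvector of $A$ with eigenvalue $\lambda=\tau^2\geq1$. Then $\m^2=\lambda/2$, $\e^2=2\lambda$ and
$\h^2\leq C\min\{\lambda^{2\phi+\psi},\lambda^{1+2\phi-\psi}\}$. Letting $\lambda\to\infty$ in \eqref{T} gives the claim.
\end{proof}

This is the known region of exponential stability for the conservative commutative system \cite{ABB,HL,MR}.
It contains the model of \cite{CLP}, where $\phi=\psi=1$, and the hinged plate of \cite{CDLP}, where $\phi=\psi=1/2$.

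\section*{Appendix:\\ The Role of Regularity}

\noindent
We show that (a) alone does not imply (d) in Theorem~\ref{MAIN}. Let $H=X=\bigoplus_{n\geq1}\C^2$.
On the $n$-th block, with $z=(x_1,x_2)$, set
$$A={\rm diag}(n^2,n^6),\qquad K=n^4I,\qquad Dz=n^2(d,\sigma_nx_2),\qquad d=nx_1-n^2x_2,$$
where $\sigma_n\in[0,1]$. Then $\|Dz\|_{W'}^2=|d|^2+\sigma_n^2|x_2|^2\leq3\|z\|_V^2$.
Consider the standard supercritical MGT law with $M=I$ and $B_0=A$.

If $\sigma_n=0$, the block has a nontrivial kernel. By Theorem~\ref{BLOW}, it has an eigenvalue with positive real part for some $\eta_n\geq n$.
This persists for a small $\sigma_n>0$, which we now fix. Thus the whole system has exponentially growing solutions for each $\eta=\eta_n$, and (d) fails.

It remains to check \eqref{T}. On the $n$-th block, if $\tau\geq n^4$, then $\m\leq n^3\|z\|\leq\e/n$. If $1\leq\tau\leq n^4$, then $\h\geq\tau|d|/\sqrt2$, and
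$$\m\leq n|x_1|+\tau|x_2|\leq\big(|d|+n^2|x_2|\big)+\tau\Big(\frac{|d|}{n^2}+\frac{|x_1|}{n}\Big)\leq\frac2n\,\e+3\h.$$
This takes care of all blocks with $n\geq2/\eps$. On the finitely many others $D$ is injective, so that $\m\leq\|z\|_V\leq c_\eps\h$.
Since $\e^2,\m^2,\h^2$ are additive over the blocks, \eqref{T} holds.

\begin{thebibliography}{00}

\bibitem{AABM}
E.M. Ait Ben Hassi, K. Ammari, S. Boulite, L. Maniar,
\emph{Stabilization of abstract thermo-elastic semigroup}, arXiv:1307.7393.

\bibitem{ABF}
M.S. Alves, C. Buriol, M.V. Ferreira, J.E. Mu\~noz Rivera, M. Sep\'ulveda, O. Vera,
\emph{Asymptotic behaviour for the vibrations modeled by the standard linear solid model with a thermal effect},
J. Math. Anal. Appl. \textbf{399} (2013), 472--479.

\bibitem{ABB}
F. Ammar-Khodja, A. Bader, A. Benabdallah,
\emph{Dynamic stabilization of systems via decoupling techniques},
ESAIM Control Optim. Calc. Var. \textbf{4} (1999), 577--593.

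\bibitem{AL}
G. Avalos, I. Lasiecka,
\emph{Exponential stability of a thermoelastic system without mechanical dissipation},
Rend. Istit. Mat. Univ. Trieste \textbf{28} (1997), 1--28.

\bibitem{CHM}
S.N. Chandler-Wilde, D.P. Hewett, A. Moiola,
\emph{Interpolation of Hilbert and Sobolev spaces: quantitative estimates and counterexamples},
Mathematika \textbf{61} (2015), 414--443; with corrigendum in arXiv:1404.3599.

\bibitem{CDLP}
M. Conti, F. Dell'Oro, L. Liverani, V. Pata,
\emph{Spectral analysis and stability of the Moore-Gibson-Thompson-Fourier model},
J. Dynam. Differential Equations \textbf{36} (2024), 775--795.

\bibitem{CLP}
M. Conti, L. Liverani, V. Pata,
\emph{The MGT-Fourier model in the supercritical case}, arXiv:2106.12402.

\bibitem{CLP2}
M. Conti, L. Liverani, V. Pata,
\emph{Thermoelasticity with antidissipation},
Discrete Contin. Dyn. Syst. Ser. S \textbf{15} (2022).

\bibitem{DP}
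F. Dell'Oro, V. Pata,
\emph{On the Moore-Gibson-Thompson equation and its relation to linear viscoelasticity},
Appl. Math. Optim. \textbf{76} (2017), 641--655.

\bibitem{FGP}
M. Fabrizio, C. Giorgi, V. Pata,
\emph{A new approach to equations with memory},
Arch. Ration. Mech. Anal. \textbf{198} (2010), 189--232.

\bibitem{HL}
J. Hao, Z. Liu,
\emph{Stability of an abstract system of coupled hyperbolic and parabolic equations},
Z. Angew. Math. Phys. \textbf{64} (2013), 1145--1159.

\bibitem{HLP}
D.B. Henry, A. Perissinitto, O. Lopes,
\emph{On the essential spectrum of a semigroup of thermoelasticity},
Nonlinear Anal. \textbf{21} (1993), 65--75.

\bibitem{KLM}
B. Kaltenbacher, I. Lasiecka, R. Marchand,
\emph{Wellposedness and exponential decay rates for the Moore-Gibson-Thompson equation arising in high intensity ultrasound},
Control Cybernet. \textbf{40} (2011), 971--988.

\bibitem{KIM}
J.U. Kim,
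\emph{On the energy decay of a linear thermoelastic bar and plate},
SIAM J. Math. Anal. \textbf{23} (1992), 889--899.

\bibitem{LP}
A. Lanzon, I.R. Petersen,
\emph{Stability robustness of a feedback interconnection of systems with negative imaginary frequency response},
IEEE Trans. Automat. Control \textbf{53} (2008), 1042--1046.

\bibitem{LEZ}
G. Lebeau, E. Zuazua,
\emph{Decay rates for the three-dimensional linear system of thermoelasticity},
Arch. Ration. Mech. Anal. \textbf{148} (1999), 179--231.

\bibitem{LZ}
Z. Liu, S. Zheng,
\emph{Exponential stability of the semigroup associated with a thermoelastic system},
Quart. Appl. Math. \textbf{51} (1993), 535--545.

\bibitem{MSB}
F.B.R. Mendes, F.M. Sobrado Su\'arez, S.R.W. Sanguino Bejarano,
\emph{Stability and regularity the MGT-Fourier model with fractional coupling}, arXiv:2210.12570.

\bibitem{MR}
J.E. Mu\~noz Rivera, R. Racke,
\emph{Large solutions and smoothing properties for nonlinear thermoelastic systems},
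J. Differential Equations \textbf{127} (1996), 454--483.

\bibitem{PRU}
J. Pr\"uss,
\emph{On the spectrum of $C_0$-semigroups},
Trans. Amer. Math. Soc. \textbf{284} (1984), 847--857.

\end{thebibliography}
\end{document}
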